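\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\inv}{^{-1}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\norm}[1]{\lVert #1\rVert_S}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\title{A Short Proof of the Uniform Upper Bound for Conjugacy Separability Growth in Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a conjugacy separable group, finite quotients detect whether two elements are conjugate, and the conjugacy separability growth function records how large these quotients have to be. For torsion-free finitely generated nilpotent groups, Der\'e and Vandeputte recently bounded this function by a polynomial of explicit degree. We give a short proof of their theorem, which also lowers the degree when the nilpotency class is at least $3$. The main tool is that, for central $c$, the equation $g\inv ag=ac$ is linear in $\log g$. Cramer's rule then turns a conjugator in a finite quotient into a short conjugator in the group itself.
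\end{abstract}

\section{Introduction}

A group $G$ is called conjugacy separable if two elements that are conjugate in all finite quotients of $G$ are already conjugate in $G$. Blackburn \cite{Bla} proved that finitely generated nilpotent groups have this property. Following Bou-Rabee's work on residual finiteness \cite{BouRabee}, Lawton, Louder and McReynolds \cite{LLM} made the notion quantitative. Their function $\conj_G(n)$ is the least number such that any two non-conjugate elements of word norm at most $n$ stay non-conjugate in a quotient of at most that order. We refer to \cite{DFP} for a survey.

For nilpotent groups, polynomial upper bounds go back to Pengitore \cite{Pen} and to Der\'e and Pengitore \cite{DP}. Der\'e and Vandeputte \cite{DV} then found a bound whose degree is given by a simple formula in the nilpotency class and the Hirsch length $h$. The purpose of this article is a simpler proof of this, their main result.

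\begin{result}[Der\'e--Vandeputte]\label{thm:A}
If $G$ is a torsion-free finitely generated nilpotent group of class $k\geq2$, then $\conj_G(n)\preceq n^m$ for
\[
m=(k-1)\bigl(h(G)-h(Z(G))+1\bigr)\,h\bigl([G,G]\bigr).
\]
\end{result}

\noindent The condition $k\geq 2$ is implicit in \cite{DV}: for $k=1$ the formula gives $m=0$, whereas the growth is logarithmic \cite{BouRabee}. Our proof shows that $(k-1)h([G,G])$ can be replaced by
\[
\delta(G)=\sum_{i=2}^{k}h(\gamma_iG)\leq (k-1)\,h\bigl([G,G]\bigr),
\]
which is strictly smaller when $k\geq3$. We do not treat the finer results of \cite{DV} on $2$-step nilpotent groups.

Theorem \ref{thm:A} follows quickly from the next statement, in which $G^e$ denotes the subgroup generated by all $e$-th powers.

\begin{result}\label{thm:B}
Let $G$ be a torsion-free nilpotent group with finite generating set $S$, and let $d\geq\max\{1,\delta(G)\}$. There is a constant $C$ with the following property for all $n\geq1$. If $a,b\in G$ have word norm at most $n$ and are conjugate in $G/G^e$ for every positive integer $e\leq Cn^d$, then $b=g\inv ag$ for some $g\in G$ with $\norm g\leq Cn^C$.
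\end{result}

Several ideas in the proof come from earlier work. Induction on the class together with power subgroups is the method of \cite{Bla}, made effective in \cite{Pen,DP}. From \cite{DV} we keep the overall plan: reduce to a pair $a,ac$ with $c$ central, pass to a linear equation, test it modulo a determinant and modulo small integers, and finally make the image of the center cyclic. Polynomial bounds on conjugators are also known \cite{MMNV,DP}, and in class $2$ Bridson and Riley \cite{BR} derive them from small solutions of linear Diophantine equations.

The simplification has two sources. First, the linear map in \cite{DV} is the Lie bracket with $\log a$, which matches the group commutator only up to higher terms of the Baker--Campbell--Hausdorff formula. To control these terms in finite quotients, that paper develops a theory of strong ideals. We use the map $T_a(u)=aua\inv-u$ instead. For central $c$ and arbitrary $g$ it satisfies the exact identity
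\[
\log(aga\inv)-\log(cg)=T_a\log g-\log c,
\]
so there are no higher terms, and no ideals are needed. Second, the reduction to a pair $a,ac$ requires a short conjugator, which \cite{DV} imports from \cite{DP}. Here the formula that solves the linear equation also bounds the solution, so the induction supplies its own short conjugators.

Beyond elementary facts, the only input is Mal'cev's classical description of nilpotent groups, recalled in Section \ref{sec:prelim}. Both theorems are proved in Section \ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Effective separability}

Let $G$ be a group with finite generating set $S$. The \textbf{word norm} $\norm g$ is the length of a shortest word in $S\cup S\inv$ representing $g$. We write $a\sim b$ for conjugacy, and say that a quotient of $G$ \textbf{separates} $a$ and $b$ if their images are not conjugate. Thus $\conj_G(n)$ is the least $N\geq 1$ such that every pair $a\not\sim b$ with $\norm a,\norm b\leq n$ is separated by a quotient of order at most $N$. The notation $f_1\preceq f_2$ means that $f_1(n)\leq Cf_2(Cn)$ for some constant $C$ and all $n\geq 1$.

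We use the following Chebyshev-type estimate, with the proof from \cite{Nair}.

\begin{lemma}\label{lem:lcm}
For every $N\geq1$ we have $\lcm(1,\dots,N)\geq 2^{N-2}$.
\end{lemma}
\begin{proof}
Put $j=\lfloor (N-1)/2\rfloor$. The integral $\int_0^1x^j(1-x)^j\,dx$ is positive and at most $4^{-j}\leq 2^{2-N}$. Expanding the integrand shows that it is an integer multiple of $1/\lcm(1,\dots,N)$.
\end{proof}

\subsection{Nilpotent groups}\label{sec:nilpotent}

We write $\gamma_i$ for the terms of the lower central series of a group or a Lie algebra. Let $G$ be a torsion-free finitely generated nilpotent group. It has a central series with infinite cyclic factors, whose length is the \textbf{Hirsch length} $h=h(G)$. The group $G/Z(G)$ is again torsion-free, and has Hirsch length $h(G)-h(Z(G))$.

We realize $G$ as a group of upper unitriangular integer matrices of some size $\ell$, see \cite[Chapter 5]{Segal}. The power series $\log$ and $\exp$ are then finite sums, and give mutually inverse polynomial maps between unitriangular and strictly upper triangular rational matrices. They commute with conjugation, and $\log(xy)=\log x+\log y$ whenever $x$ and $y$ commute. For $t\in\QQ$ we put $x^t=\exp(t\log x)$. The following is standard, see \cite[Chapter 6]{Segal} and \cite[Sections 1.2, 5.1 and 5.2]{CG}.

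\begin{theorem}[Mal'cev]\label{thm:malcev}
Let $\g$ be the $\QQ$-span of $\log G$.
\begin{enumerate}
\item The space $\g$ is a Lie algebra, $\exp\g$ is a group, and $\dim\gamma_i\g=h(\gamma_iG)$ for all $i$.
\item There are $x_1,\dots,x_h\in G$ and polynomial functions $t_1,\dots,t_h:\g\to\QQ$ such that
\[
\exp u=x_1^{t_1(u)}\cdots x_h^{t_h(u)}\qquad\text{for all }u\in\g,
\]
and $u\in\log G$ if and only if all $t_i(u)$ are integers.
\end{enumerate}
\end{theorem}

The matrices in $\log G$ have denominators dividing $\ell!$, so their $\ZZ$-span is a lattice in $\g$. Choose a basis of this lattice such that every $\gamma_i\g$ is spanned by some of the basis vectors. From now on we use these coordinates, so that
\[
\log G\subset\ZZ^h\subset\QQ^h=\g,
\]
and $\log G$ generates $\ZZ^h$ additively. We write $|u|$ for the maximum norm on $\QQ^h$.

\begin{lemma}\label{lem:size}
For $g\in G$, each of $\norm g$ and $|\log g|$ is bounded by a fixed polynomial in the other.
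\end{lemma}
\begin{proof}
Write $g=(1+N_1)\cdots(1+N_n)$ with $n=\norm g$ and factors in $S\cup S\inv$. On expanding, all products of $\ell$ or more matrices $N_j$ vanish. So the entries of $g$ are polynomially bounded in $n$, and hence so is $|\log g|$. Conversely, $\norm g\leq\sum_i|t_i(\log g)|\,\norm{x_i}$.
\end{proof}

\subsection{Linear equations over the integers}

We need Cramer's rule in a form that allows singular matrices. The empty minor of a matrix is $1$ by convention.

\begin{lemma}\label{lem:cramer}
For every square integer matrix $T$ there are a non-zero minor $\Delta$ of $T$ and a matrix $R$, whose entries are zero or minors of $T$ up to sign, such that
\[
TRT=\Delta T.
\]
\end{lemma}
\begin{proof}
If $T=0$, take $\Delta=1$ and $R=0$. Otherwise, after permuting rows and columns, $T$ has an invertible upper left block $A$ whose size is the rank of $T$. The rank then determines the lower right block, and multiplying out shows that
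\[
T=\begin{pmatrix}A&B\\ B'&B'A\inv B\end{pmatrix},\qquad
R=\begin{pmatrix}\adj A&0\\0&0\end{pmatrix},\qquad \Delta=\det A
\]
satisfy the identity.
\end{proof}

\section{General upper bound}\label{sec:bound}

In this section $G$ is a torsion-free nilpotent group with finite generating set $S$, and we keep the notation of Section \ref{sec:nilpotent}.

\subsection{Relation to linear equations}

We first compare congruences in $G$ with congruences in $\ZZ^h$.

\begin{lemma}\label{lem:M}
There is an integer $M\geq1$ with the following properties.
\begin{enumerate}
\item $\log G+M\ZZ^h=\log G$.
\item If $q\geq 1$ and $x,x'\in G$ have the same image in $G/G^{Mq}$, then $\log x\equiv\log x'\pmod q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a common denominator for the coefficients of the $t_i$ and of the polynomial map $u*v=\log(\exp u\exp v)$. Changing integer arguments of these polynomials by multiples of $Mq$ changes their values by multiples of $q$. Applied to the $t_i$ with $q=1$, this gives the first part. Applied to $*$, it gives
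\[
\log(xg^{Mq})=\log x*(Mq\log g)\equiv\log x*0=\log x\pmod q
\]
for all $x,g\in G$. The second part follows, since $x\inv x'$ is a product of $Mq$-th powers.
\end{proof}

For $a\in G$, define the linear map
\[
T_a:\g\to\g,\qquad T_a(u)=aua\inv-u.
\]
Conjugation by $a$ preserves $\log G$, and hence $\ZZ^h$, so $T_a$ is given by an integer matrix.

\begin{proposition}\label{prop:linear}
Let $a,g\in G$ and $c\in Z(G)$.
\begin{enumerate}
\item $g\inv ag=ac$ if and only if $T_a\log g=\log c$.
\item If $g\inv ag=ac$ holds in $G/G^{Mq}$, then $T_a\log g\equiv\log c\pmod q$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $c$ is central, the equation $g\inv ag=ac$ is equivalent to $aga\inv=cg$, both in $G$ and in its quotients. Moreover,
\[
\log(aga\inv)-\log(cg)=a(\log g)a\inv-\log g-\log c=T_a\log g-\log c.
\]
Now use the injectivity of $\log$ for the first part and Lemma \ref{lem:M} for the second.
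\end{proof}

The next lemma is the source of the exponent $\delta(G)$.

\begin{lemma}\label{lem:minors}
If $n\geq 1$ and $\norm a\leq n$, then every minor of $T_a$ is $O(n^{\delta(G)})$, with an implied constant independent of $a$ and $n$.
\end{lemma}
\begin{proof}
For $s\in G$, the map $T_s=\exp(\ad\log s)-1$ sends each $\gamma_i\g$ into $\gamma_{i+1}\g$. Write $a=s_1\cdots s_p$ with $p\leq n$ and $s_j\in S\cup S\inv$, and expand
\[
T_a=(1+T_{s_1})\cdots(1+T_{s_p})-1.
\]
For each $r\geq 1$ there are at most $n^r$ terms with $r$ factors, and their images lie in $\gamma_{r+1}\g$. The row of a basis vector in $\gamma_i\g\setminus\gamma_{i+1}\g$ therefore only receives contributions from $r\leq i-1$, so its entries are $O(n^{i-1})$. Each term of a minor uses every row at most once, and the exponents of all rows add up to
\[
\sum_{i\geq1}(i-1)\dim(\gamma_i\g/\gamma_{i+1}\g)=\sum_{i\geq2}\dim\gamma_i\g=\delta(G).\qedhere
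\]
\end{proof}

\subsection{Conjugacy in finite quotients}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use induction on the class, starting from the trivial group. Call an integer, vector, matrix or group element \textbf{small} if its size is bounded by a polynomial in $n$ that does not depend on $a$, $b$ or $C$. By Lemma \ref{lem:size}, an element $g\in G$ is small if and only if $\log g$ is. We have to show that, if $C$ is large enough, then $a$ and $b$ are conjugate by a small element. The bound $Cn^C$ then follows by enlarging $C$ once more, which only strengthens the hypothesis.

The group $\bar G=G/Z(G)$ is torsion-free of smaller class, $\delta(\bar G)\leq\delta(G)$, and $\bar G/\bar G^e$ is a quotient of $G/G^e$. Take $C$ at least as large as the constant for $\bar G$ and the image of $S$. By induction there is a small $f\in G$ such that $fbf\inv=ac$ with $c\in Z(G)$. Then $c$ is small, and so is $v=\log c$.

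Put $T=T_a$. It suffices to find a small $y\in\log G$ with $Ty=v$, because then $g=(\exp y)f$ satisfies $g\inv ag=b$ by Proposition \ref{prop:linear}. By the hypothesis and the same proposition, for every positive integer $q\leq Cn^d/M$ there is a vector $y_q\in\log G$ with
\begin{equation}\label{eq:local}
Ty_q\equiv v\pmod q.
\end{equation}
Take $\Delta$ and $R$ with $TRT=\Delta T$ as in Lemma \ref{lem:cramer}. By Lemma \ref{lem:minors}, $T$ and $R$ are small and $|\Delta|=O(n^d)$.

First we solve the equation over $\QQ$. Since $(\Delta-TR)T=0$, the small vector
\[
\Delta v-TRv=(\Delta-TR)(v-Ty_q)
\]
is divisible by every $q\leq Cn^d/M$. As $d\geq1$, Lemma \ref{lem:lcm} shows that these $q$ have least common multiple at least $2^{Cn/M-3}$. For large enough $C$, this exceeds the polynomial bound on the vector for all $n\geq1$. Hence the vector is zero, that is,
\begin{equation}\label{eq:rational}
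TRv=\Delta v.
\end{equation}

Next we solve it in $\log G$. Take $q=M|\Delta|$, which is at most $Cn^d/M$ for large enough $C$. Reducing the coordinates of $y_q$ modulo $q$ preserves \eqref{eq:local}, and keeps $y_q$ in $\log G$ by Lemma \ref{lem:M}. So we may assume that $y_q$ is small, and then so is
\[
y=y_q-\frac1\Delta\,R\,(Ty_q-v).
\]
By \eqref{eq:local} we have $y-y_q\in M\ZZ^h$, so $y\in\log G$ by Lemma \ref{lem:M}. Finally, $TRT=\Delta T$ and \eqref{eq:rational} give
\[
Ty=Ty_q-Ty_q+\frac1\Delta\,TRv=v.\qedhere
\]
\end{proof}

It remains to pass from the exponent of a separating quotient to its order. As in \cite[Section 3.2]{DV}, we shrink the image of the center to a cyclic group.

\begin{lemma}\label{lem:center}
If $G/G^e$ separates $a$ and $b$, then so does a quotient of order at most $e^{h(G)-h(Z(G))+1}$.
\end{lemma}
\begin{proof}
We work in $Q=G/G^e$. The image $A$ of $Z(G)$ in $Q$ is a finite central subgroup. The group $Q/A$ is a quotient of $G/Z(G)$, so it has a series with $h(G)-h(Z(G))$ cyclic factors, each of order dividing $e$. Thus $|Q/A|\leq e^{h(G)-h(Z(G))}$, and we are done if $Q/A$ separates $a$ and $b$.

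Otherwise $b\sim ac$ in $Q$ for some $c\in A$. Since $A$ is central, $K=\{x\in A\mid a\sim ax\text{ in }Q\}$ is a subgroup, and $c\notin K$. Choose a character of $A$ that is trivial on $K$ but not on $c$, and let $N$ be its kernel. The character takes values in the $e$-th roots of unity, so $|Q/N|\leq e\,|Q/A|$. If $a\sim ac$ in $Q/N$, then $cx\in K\subset N$ for some $x\in N$, contradicting $c\notin N$. Hence $Q/N$ separates $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $k\geq2$ and $G$ is torsion-free, we have $\delta(G)\geq1$. Let $a\not\sim b$ have word norm at most $n$. By Theorem \ref{thm:B} with $d=\delta(G)$, they are separated by $G/G^e$ for some $e\leq Cn^{\delta(G)}$. Lemma \ref{lem:center} now gives
\[
\conj_G(n)\preceq n^{\delta(G)\,(h(G)-h(Z(G))+1)},
\]
and the exponent is at most $m$ because $\delta(G)\leq(k-1)h([G,G])$.
\end{proof}

\end{document}
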